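\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{claim}{Claim}
\newtheorem*{JO}{Flat Module Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\op}{\mathrm{op}}
\newcommand{\gD}{\Delta}
\newcommand{\es}{\varnothing}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Hochschild dimension of large division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

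\begin{abstract}
By a 1973 theorem of B.\,L. Osofsky, a separably generated field extension of
transcendence degree~$d$ that needs exactly~$\aleph_n$ generators has Hochschild
dimension $d+n+1$. We solve the corresponding problem for division algebras whose
finitely generated division subalgebras are finite over their centres: over a
perfect field the dimension is again $d+n+1$, and over any field it is either
$d+n+1$ or infinite. The latter statement extends to all division algebras that are
locally finite over a stratiform subalgebra of length~$d$, such as a Weyl skew field.

We also prove that the lower bound $d+n+1$ passes to every larger division algebra.
In particular, in an arbitrary division algebra of finite Hochschild dimension
$h\geq1$, every subfield is generated by at most~$\aleph_{h-1}$ elements.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The \emph{Hochschild dimension} of an algebra over a field~$k$ is its projective
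dimension as a bimodule. The problem of computing it for infinite-dimensional
algebras, and first of all for directed unions of separable algebras and for fields,
goes back to Rosenberg and Zelinsky~\cite{RZ}. They proved that a locally separable
algebra of countable dimension has Hochschild dimension at most one. For larger
algebras the cardinality enters. Osofsky~\cite{Os73} proved that a separably
generated extension field of~$k$, of transcendence degree~$d$ and needing
exactly~$\aleph_n$ generators, has Hochschild dimension
\begin{equation}\label{Eq:Main}
 d+n+1\,.
\end{equation}
For locally separably generated extensions she obtained~\eqref{Eq:Main} as an upper
bound.

For a division algebra~$D$, the Hochschild dimension is the global dimension of
$D\otimes_kD^\op$. Dimensions of such tensor products serve as noncommutative
substitutes for the transcendence degree in Resco~\cite{Re}, Stafford~\cite{St}, and
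Yekutieli and Zhang~\cite{YZ}. The last authors treat in particular the finitely
generated \emph{stratiform} algebras of Schofield~\cite{Sc}. These results account
for the term~$d$ in~\eqref{Eq:Main}. As far as we know, the term $n+1$ has remained
out of reach in the noncommutative case, even for division algebras that are directed
unions of finite-dimensional ones. It cannot come from cardinality alone, as there
are locally separable algebras of arbitrarily large dimension whose Hochschild
dimension is at most two (cf. Example~\ref{Ex:FinCof}). A related problem, on the
cohomological dimension of locally finite groups, is studied in Holt~\cite{Ho} and in
Kropholler and Thomas~\cite{KT}.

We prove that~\eqref{Eq:Main} holds for every locally PI division algebra over a
perfect field, with~$d$ the largest transcendence degree of a subfield
(cf. Corollary~\ref{C:PI}). This includes all locally finite division algebras, with
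$d=0$. Over an arbitrary field, and more generally for every division algebra that is
locally finite over a stratiform algebra of length~$d$, the Hochschild dimension is
given by~\eqref{Eq:Main} if the flat dimension of the diagonal bimodule is finite,
and it is infinite otherwise (cf. Theorem~\ref{T:Main}). The lower bound also holds
for every division algebra containing one of these. Hence it restricts the subfields
of \emph{all} division algebras of finite Hochschild dimension
(cf. Corollary~\ref{C:Sub}). No axiom beyond $\mathsf{ZFC}$ is used.

The proof of the lower bound runs as follows. We index a free resolution by the
finite subsets of a generating set. If the dimension is at most $d+n$, then a
splitting of that resolution defines a closure operator on the generators, as in
Osofsky~\cite{Os68a}. The descent through $\aleph_n,\dots,\aleph_0$ that proves
Kuratowski's Free Set Theorem~\cite{Ku} yields an $n$-dimensional cube of closed
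sets. We then compute the top homology of this cube in two ways. A count of
dimensions shows that it is nonzero, while a duality argument shows that it is too
small to sit inside a module of projective dimension at most~$d$.

\section{Basic concepts}\label{S:Basic}

Throughout the paper $k$ is a field. Algebras are unital $k$-algebras, subfields
contain~$k$, and $\otimes$ stands for $\otimes_k$. Modules are left modules unless
stated otherwise. We write $\pd$ and $\fd$ for projective and flat dimension, and we put
\[
 \Hdim A:=\pd_{A\otimes A^\op}A\,.
\]
For a division algebra~$D$, we denote by $\gen D$ the least cardinality of a set that
generates~$D$ as a division $k$-algebra. For a cardinal~$\kappa$ we put
\[
 \ell(\kappa):=\begin{cases}
 0\,,&\text{if }\kappa\text{ is finite}\,,\\
 n+1\,,&\text{if }\kappa=\aleph_n\text{ with }n<\omega\,,\\
 \infty\,,&\text{if }\kappa\geq\aleph_\omega\,.
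 \end{cases}
\]
Our upper bounds come from the following result of Jensen~\cite{Je} and
Osofsky~\cite{Os68b}.

\begin{JO}
Over any ring, a flat module presented by at most~$\kappa$ generators and~$\kappa$
relations has projective dimension at most $\ell(\kappa)$.
\end{JO}

For a ring~$A$, an automorphism~$\sigma$ of~$A$, and a $\sigma$-derivation~$\delta$,
the Ore extension $A[x;\sigma,\delta]$ is defined by the rule
$xa=\sigma(a)x+\delta(a)$. We always take~$\sigma$ and~$\delta$ to be $k$-linear. We
refer to McConnell and Robson~\cite{MR} for Ore extensions and Ore localization.

\begin{definition}[Schofield~\cite{Sc}]\label{D:Strat}
A division algebra~$E$ is \emph{stratiform of length~$d$} if there is a chain
$k=E_0\subseteq\dots\subseteq E_l=E$ of division algebras in which each $E_{j+1}$ is
either
\begin{enumerate}
\item finite-dimensional over~$E_j$, both on the left and on the right, or
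\item the division ring of fractions of some $E_j[x;\sigma,\delta]$,
\end{enumerate}
and in which exactly~$d$ steps are of the second kind.
\end{definition}

Such an algebra is finitely generated as a division algebra, and its opposite is
stratiform of the same length. Examples are $k(x_1,\dots,x_d)$ and, with $d=2r$, the
division ring of fractions of the $r$th Weyl algebra.

\begin{definition}\label{D:Block}
Let $E\subseteq D$ be division algebras. A \emph{block} is a division algebra~$C$
with $E\subseteq C\subseteq D$ that is finite-dimensional over~$E$ on both sides. We
say that~$D$ is \emph{locally finite over~$E$} if every finite subset of~$D$ is
contained in a block.
\end{definition}

In that case the blocks form a directed set. Observe that every division algebra
between~$E$ and a block is a block. Finally, a division algebra is \emph{locally PI}
if each of its finitely generated division subalgebras is finite-dimensional over its
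own centre.

\section{Duality over stratiform algebras}\label{S:Dual}

The following lemma is a form of the Gorenstein property of stratiform algebras,
which is due to Yekutieli and Zhang~\cite{YZ}. As we need to keep track of vector
space dimensions, we give a proof.

\begin{lemma}\label{L:Gor}
Let~$\gD$ be a division algebra, let~$G$ be stratiform of length~$d$, and put
$A:=\gD\otimes G$. Then the following statements hold:
\begin{enumerate}
\item $A$ is left noetherian;
\item $\Ext^i_A(M,A)=0$ for each $A$-module~$M$ and each $i>d$;
\item if $\dim_\gD M$ is finite, then $\Ext^i_A(M,A)=0$ for each $i<d$, and the right
$\gD$-vector space $\Ext^d_A(M,A)$ has dimension at most $\dim_\gD M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $G=k$ is trivial. We assume the statements for~$G$ and we prove them for
$A':=\gD\otimes G'$, where~$G'$ is obtained from~$G$ in one step.

Suppose first that~$G'$ is finite-dimensional over~$G$. Then~$A'$ is a free left
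$A$-module of finite rank, so~(i) holds. As an $(A',\gD)$-bimodule,
\[
 \Hom_A(A',A)\cong\gD\otimes\Hom_G(G',G)\,.
\]
Since $\Hom_G(G',G)$ is a nonzero left $G'$-vector space, this bimodule has~$A'$ as a
direct summand. Hence $\Ext^i_{A'}(M,A')$ is a direct summand, as a right
$\gD$-vector space, of $\Ext^i_{A'}(M,\Hom_A(A',A))\cong\Ext^i_A(M,A)$. This
gives~(ii) and~(iii).

Now suppose that~$G'$ is the division ring of fractions of $G[x;\sigma,\delta]$.
Extend~$\sigma$ and~$\delta$ to~$A$ by $\gD$-linearity and put
$S:=A[x;\sigma,\delta]$. This ring is left noetherian. We first prove~(ii) and~(iii)
for~$S$, with $d+1$ in place of~$d$.

Denote by~$S^\sigma$ the ring~$S$ with its right $A$-action twisted by~$\sigma$. For
every $S$-module~$M$ there is an exact sequence
\begin{equation}\label{Eq:Ore}
 0\longrightarrow S^\sigma\otimes_AM\longrightarrow S\otimes_AM
 \longrightarrow M\longrightarrow0\,,
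\end{equation}
whose first map is $b\otimes m\mapsto bx\otimes m-b\otimes xm$
(cf. \cite[Section~7.5]{MR}). Let~$F$ be a free resolution of~$M$ over~$A$. By
choosing its values on bases, degree by degree, we lift the action of~$x$ to an
additive chain map $\xi\colon F\to F$ such that
$\xi(ae)=\sigma(a)\xi(e)+\delta(a)e$ for all $a\in A$ and $e\in F$. The chain map
$b\otimes e\mapsto bx\otimes e-b\otimes\xi(e)$ lifts the first map
of~\eqref{Eq:Ore}, so its cone is a free resolution of~$M$ over~$S$. Therefore,
$\Ext^*_S(M,S)$ is the cohomology of the cone, shifted by one degree, of
\[
 \Phi\colon\Hom_A(F,S)\to\Hom^\sigma(F,S)\,,\quad f\mapsto xf-f\xi\,,
\]
where $\Hom^\sigma$ denotes $\sigma$-semilinear maps. By~(i) and~(ii), free
$A$-modules have injective dimension at most~$d$. So both complexes are exact above
degree~$d$, and $\Ext^i_S(M,S)=0$ for $i>d+1$.

If $\dim_\gD M$ is finite, take all terms of~$F$ finitely generated. Each nonzero map
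from such a term to $S=\bigoplus_jAx^j$ has a degree in~$x$. The map~$\Phi$ raises
this degree by one and applies~$\sigma$ to the leading coefficient. Hence~$\Phi$ is
injective, and its cokernel is $\Hom^\sigma(F,A)\cong\Hom_A(F,A)$. All these maps are
right $\gD$-linear, thus $\Hom_S(M,S)=0$ and
$\Ext^{i+1}_S(M,S)\cong\Ext^i_A(M,A)$ as right $\gD$-vector spaces. This gives~(iii)
for~$S$.

Finally, $A'$ is the two-sided Ore localization of~$S$ at the nonzero elements of
$G[x;\sigma,\delta]$. So it is left noetherian, and
\begin{equation}\label{Eq:Loc}
 \Ext^i_{A'}(A'\otimes_SM,A')\cong\Ext^i_S(M,S)\otimes_SA'
\end{equation}
for every finitely generated $S$-module~$M$. Every cyclic $A'$-module has the form
$A'\otimes_SM$ with~$M$ cyclic, whence~(ii) follows by Baer's criterion. An
$A'$-module~$M$ of finite dimension over~$\gD$ is finitely generated over~$S$ and
satisfies $A'\otimes_SM\cong M$. Moreover, for every right $S$-module~$N$, any
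finitely many elements of $N\otimes_SA'$ lie in $N\otimes s^{-1}$ for a common
denominator~$s$. As~$s$ commutes with~$\gD$, the dimension of $N\otimes_SA'$
over~$\gD$ is at most that of~$N$. So~(iii) follows from~\eqref{Eq:Loc}.
\end{proof}

\section{Bimodules of small projective dimension}\label{S:Small}

In Sections~\ref{S:Small}--\ref{S:Cube} we fix division algebras
$E\subseteq D\subseteq\gD$, with~$E$ stratiform of length~$d$ and~$D$ locally finite
over~$E$. We put
\[
 R:=\gD\otimes D^\op\,,\qquad R_C:=\gD\otimes C^\op\quad\text{for each block }C\,.
\]
So $R$-modules are $(\gD,D)$-bimodules. The ring~$R$ is the directed union of
the~$R_C$, and it is free over each of them on both sides. Blocks are stratiform of
length~$d$, so Lemma~\ref{L:Gor} applies to each~$R_C$. For every division
algebra~$B$ between~$E$ and~$D$ we put
\[
 Y_B:=\gD\otimes_BD\,.
\]
Observe that $Y_D=\gD$, and that $Y_C\cong R\otimes_{R_C}\gD$ for each block~$C$.

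We say that an $R_C$-module~$M$ is \emph{finite} if $\dim_\gD M$ is finite, and we
then put $M^\dagger:=\Ext^d_{R_C}(M,R_C)$. By Lemma~\ref{L:Gor}, the functor
$M\mapsto M^\dagger$ is exact on finite modules, and
$\dim_\gD M^\dagger\leq\dim_\gD M$. An $R$-module is \emph{elementary} if it has the
form $L=R\otimes_{R_C}M$ for a block~$C$ and a finite $R_C$-module~$M$. Such a module
has a resolution by finitely generated free modules, and flat base change gives
\begin{gather}
 \Ext^i_R(L,Q)=0\quad\text{for }i<d\text{ and }Q\text{ projective}\,,\label{Eq:Low}\\
 \Ext^d_R(L,R)\cong M^\dagger\otimes_{R_C}R\quad\text{as right }R\text{-modules}\,.
 \label{Eq:Top}
\end{gather}

Denote by $\rho(C)$ the dimension of a block~$C$ as a \emph{right} $E$-vector space.
If $C\subseteq C'$ are blocks, then $R_{C'}$ has a basis over~$R_C$, on the left,
that consists of $\rho(C')/\rho(C)$ elements commuting with~$\gD$. Hence
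\begin{equation}\label{Eq:Growth}
 \dim_\gD(W\otimes_{R_C}R_{C'})=\frac{\rho(C')}{\rho(C)}\dim_\gD W
\end{equation}
for every right $R_C$-module~$W$.

\begin{lemma}\label{L:Shift}
Let~$N$ be an $R$-module with $\pd_RN\leq d$. Then there are a free $R$-module~$Q$
and injective maps $\iota_L\colon\Hom_R(L,N)\to\Ext^d_R(L,Q)$, natural in the
elementary module~$L$. If $\pd_RN<d$, then we can take $Q=0$.
\end{lemma}

\begin{proof}
Let $0\to Q_d\to\dots\to Q_0\to N\to0$ be a projective resolution, with syzygies
$N_0=N$, \dots, $N_d=Q_d$. By~\eqref{Eq:Low}, the connecting map
$\Ext^j_R(L,N_j)\to\Ext^{j+1}_R(L,N_{j+1})$ is injective for each $j<d$. Compose
these maps, and embed~$Q_d$ as a direct summand into a free module~$Q$.
\end{proof}

The next result is the algebraic half of our lower bound.

\begin{proposition}\label{P:Null}
Let~$B$ be a division algebra between~$E$ and~$D$ that is not a block, let~$Z$ be a
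submodule of~$Y_B$, and let~$N$ be an $R$-module with $\pd_RN\leq d$. Then every
homomorphism $\varphi\colon Z\to N$ is zero.
\end{proposition}

\begin{proof}
Let $z\in Z$, and pick a block~$C$ such that~$z$ lies in the image of $\gD\otimes C$
in~$Y_B$. For each block $C'\supseteq C$, put
\[
 M_{C'}:=R_{C'}z\,,\qquad L_{C'}:=R\otimes_{R_{C'}}M_{C'}\,.
\]
Observe that $B':=B\cap C'$ is a block, and that $M_{C'}$ is a subquotient of the
finite $R_{C'}$-module $\gD\otimes_{B'}C'\cong R_{C'}\otimes_{R_{B'}}\gD$. The dual
of the latter is $\Ext^d_{R_{B'}}(\gD,R_{B'})\otimes_{R_{B'}}R_{C'}$. From the
exactness of the duality, Lemma~\ref{L:Gor}(iii), and~\eqref{Eq:Growth}, we obtain
\begin{equation}\label{Eq:SmallDual}
 \dim_\gD M_{C'}^\dagger\leq\frac{\rho(C')}{\rho(B\cap C')}\,.
\end{equation}

Let $\psi\colon L_C\to N$ be the composite of the natural map $L_C\to Z$
with~$\varphi$. It suffices to prove that $\psi=0$. Suppose otherwise, and take
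$\iota$ and $Q=R^{(I)}$ as in Lemma~\ref{L:Shift}. By~\eqref{Eq:Top}, the element
$\iota_{L_C}(\psi)$ belongs to a direct sum of~$I$ copies of
$M_C^\dagger\otimes_{R_C}R$. Let~$w$ be one of its nonzero components, and fix a
block $C_0\supseteq C$ such that $w\in M_C^\dagger\otimes_{R_C}R_{C_0}$. For every
block $C''\supseteq C_0$, freeness gives
$wR_{C''}\cong wR_{C_0}\otimes_{R_{C_0}}R_{C''}$, so, by~\eqref{Eq:Growth},
\begin{equation}\label{Eq:Lower}
 \dim_\gD(wR_{C''})\geq\frac{\rho(C'')}{\rho(C_0)}\,.
\end{equation}

Now let $C'\supseteq C$ be any block. The map~$\psi$ factors through~$L_{C'}$. By the
naturality of~$\iota$, the element~$w$ is the image of some~$w'$ under a homomorphism
of right $R$-modules $M_{C'}^\dagger\otimes_{R_{C'}}R\to M_C^\dagger\otimes_{R_C}R$.
Pick a block $C''\supseteq C_0\cup C'$ such that
$w'\in M_{C'}^\dagger\otimes_{R_{C'}}R_{C''}$. By~\eqref{Eq:Growth}
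and~\eqref{Eq:SmallDual},
\[
 \dim_\gD(wR_{C''})\leq\dim_\gD(w'R_{C''})\leq\frac{\rho(C'')}{\rho(B\cap C')}\,.
\]
Together with~\eqref{Eq:Lower}, this yields $\rho(B\cap C')\leq\rho(C_0)$ for all
$C'\supseteq C$. On the other hand, $B$ is the directed union of the blocks
$B\cap C'$ and it is not a block, so the integers $\rho(B\cap C')$ are unbounded. This
is a contradiction.
\end{proof}

The flat dimension is easier to control.

\begin{lemma}\label{L:Flat}
The inequality $\fd_R\gD\leq d$ holds in each of the following cases:
\begin{enumerate}
\item $\fd_R\gD$ is finite;
\item every block is contained in a block of finite Hochschild dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $\pd_{R_C}\gD$ is finite for a cofinal set of blocks~$C$. In
case~(i), $\gD$ has finite flat dimension over every~$R_C$, because~$R$ is free
over~$R_C$. As~$\gD$ is finitely generated over this noetherian ring, its projective
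dimension is finite as well. In case~(ii), apply the exact functor $\gD\otimes_C{-}$
to a finite projective resolution of~$C$ over $C\otimes C^\op$.

If $p:=\pd_{R_C}\gD$ is finite, then $\Ext^p_{R_C}(\gD,R_C)\neq0$, so $p\leq d$ by
Lemma~\ref{L:Gor}(ii), and so $\pd_RY_C\leq d$. The conclusion follows, as~$\gD$ is
the direct limit of the~$Y_C$.
\end{proof}

\section{Resolutions with finite supports}\label{S:Res}

Fix a basis~$X$ of~$D$ as a \emph{left} $E$-vector space. For $U\subseteq X$, denote
by $B(U)$ the division subalgebra generated by $E\cup U$. If~$U$ is finite, then
$B(U)$ is a block. If~$U$ is infinite, then $B(U)$ is a union of~$|U|$ blocks and it
contains the independent set~$U$, so its left dimension over~$E$ is~$|U|$. As~$E$ is
finitely generated, the same count shows that $|X|$ and $\gen D$ are either both
finite or equal. In particular,
\begin{equation}\label{Eq:gen}
 \ell(|X|)=\ell(\gen D)\,.
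\end{equation}

\begin{lemma}\label{L:Res}
There is a free resolution $(P,\partial)$ of the $R$-module~$\gD$, with a basis in
each degree and a finite \emph{support} contained in~$X$ for each basis element, such
that the following conditions hold. Here $P(U)$ denotes the span of the basis
elements whose support is contained in~$U$.
\begin{enumerate}
\item If~$U$ is finite, then each $P_j(U)$ has finite rank.
\item For every $U\subseteq X$, $P(U)$ is a subcomplex with $P_0(U)=R$, and it
resolves~$Y_{B(U)}$ via the natural map $R\to Y_{B(U)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P_0:=R$, with one basis element of empty support. Let~$P_1$ have a basis
element~$e_a$ of empty support for each~$a$ in a finite generating set of~$E$, and a
basis element~$e_a$ of support~$\{a\}$ for each $a\in X$. Put
$\partial e_a:=a\otimes1-1\otimes a$. The map $a\mapsto a\otimes1-1\otimes a$ is a
derivation on~$D$, so the elements that it sends into a given submodule of~$R$ form a
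division subalgebra. It follows that the cokernel of $P_1(U)\to P_0$ is~$Y_{B(U)}$.

Suppose~$P_j$ constructed, with $j\geq1$, and let $U\subseteq X$ be finite. The
matrix of $P_j(U)\to P_{j-1}(U)$ has its entries in some~$R_C$. As~$R_C$ is left
noetherian and~$R$ is flat over it, the kernel of this map is finitely generated. We
put into~$P_{j+1}$ finitely many basis elements of support~$U$, and we let~$\partial$
send them to generators of that kernel. Doing this for all finite~$U$ gives~(i),
and~(ii) for finite sets. The general case of~(ii) follows by taking directed unions.
\end{proof}

\begin{corollary}\label{C:Upper}
If $\fd_R\gD$ is finite, then $\pd_R\gD\leq d+\ell(|X|)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:Flat}, the module $P_d/\partial P_{d+1}$ is flat. The ranks of~$P_d$
and~$P_{d+1}$ are finite if~$X$ is finite, and at most~$|X|$ otherwise. Apply the
Flat Module Theorem.
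\end{proof}

\section{Getting a lower bound from a cube of closed sets}\label{S:Cube}

\begin{proposition}\label{P:Lower}
Let $n<\omega$. If $|X|\geq\aleph_n$, then $\pd_R\gD\geq d+n+1$.
\end{proposition}

\begin{proof}
Put $m:=d+n$ and suppose that $\pd_R\gD\leq m$. Take~$P$ as in Lemma~\ref{L:Res}.
Then $P_m/\partial P_{m+1}$ is projective, so $\partial P_{m+1}$ is a direct summand
of~$P_m$, and so there is a homomorphism $s\colon P_m\to P_{m+1}$ such that
\begin{equation}\label{Eq:Split}
 \partial s\partial=\partial\quad\text{on }P_{m+1}\,.
\end{equation}
We say that $U\subseteq X$ is \emph{closed} if $s[P_m(U)]\subseteq P_{m+1}(U)$. Every
infinite set~$U$ is contained in a closed set of the same cardinality. Indeed, add
to~$U$ the supports of the basis elements that occur in~$s(e)$, for all basis
elements~$e$ of $P_m(U)$, and repeat this~$\omega$ times.

Put $[n]:=\{1,\dots,n\}$. An empty intersection of subsets of~$X$ means~$X$.

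\begin{claim}\label{Cl:Cube}
There are closed sets~$K_i$ and sets $F_i\in[X]^{n+1}$, for $i\in[n]$, such that
\begin{enumerate}
\item $K_1\cap\dots\cap K_n$ is infinite;
\item $F_i\subseteq K_j$ whenever $i\neq j$;
\item $F_i$ is left linearly independent over $B(K_i)$.
\end{enumerate}
\end{claim}

\begin{cproof}
We argue by downward induction, keeping the set $G_i:=\bigcap_{j>i}K_j$ of
cardinality at least~$\aleph_i$. This holds for $G_n=X$. At stage $i\geq1$, pick a
closed set~$K_i$ of cardinality~$\aleph_{i-1}$ that contains all~$F_j$ with $j>i$,
together with~$\aleph_{i-1}$ elements of~$G_i$. Then $|G_{i-1}|=\aleph_{i-1}$. A
finite-dimensional left $B(K_i)$-vector space has dimension at most~$\aleph_{i-1}$
over~$E$, while~$G_i$ is left independent over~$E$. Hence the left $B(K_i)$-span
of~$G_i$ is infinite-dimensional, and we can pick $F_i\subseteq G_i$ with $n+1$
elements satisfying~(iii). Conditions~(i) and~(ii) hold by construction.
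\end{cproof}

For $J\subseteq[n]$ put $K^J:=\bigcap_{i\notin J}K_i$. Furthermore, put
\[
 B:=B(K^\es)\,,\qquad B_i:=B(K^{\{i\}})\,,\qquad T:=P\Big/\sum_{i\in[n]}P(K_i)\,,
\]
and let~$Z$ be the kernel of the natural map $Y_B\to\bigoplus_{i\in[n]}Y_{B_i}$.
Each~$T_j$ is free, on those basis elements of~$P_j$ whose support is contained in
no~$K_i$.

\begin{claim}\label{Cl:Hom}
$H_n(T)\cong Z$, and $H_j(T)=0$ for each $j>n$.
\end{claim}

\begin{cproof}
With the usual signs, the inclusion maps give a sequence of complexes
\begin{equation}\label{Eq:Cech}
 0\to P(K^\es)\to\bigoplus_{|J|=1}P(K^J)\to\dots\to P(K^{[n]})\to T\to0\,.
\end{equation}
We verify that it is exact, one basis element at a time. Let~$e$ be a basis element
of~$P$, and let~$J_e$ be the set of all~$i$ such that~$K_i$ does not contain the
support of~$e$. Then~$e$ belongs to $P(K^J)$ if and only if $J_e\subseteq J$. If
$J_e\neq[n]$, then~$e$ vanishes in~$T$ and contributes the complex of a cube of
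positive dimension whose maps are identities, which is exact. If $J_e=[n]$, then~$e$
contributes an isomorphism between the last two terms.

By Lemma~\ref{L:Res}(ii), each $P(K^J)$ has homology only in degree zero. It follows
from~\eqref{Eq:Cech} that~$T$ has the same homology as the complex
\[
 0\to Y_B\to\bigoplus_{i\in[n]}Y_{B_i}\to\dots\to Y_D\to0\,,
\]
placed in degrees $n,\dots,0$.
\end{cproof}

\begin{claim}\label{Cl:Emb}
$Z$ embeds into an $R$-module of projective dimension at most~$d$.
\end{claim}

\begin{cproof}
Put $N:=T_n/\partial T_{n+1}$. By Claim~\ref{Cl:Hom}, $N$ contains a copy of~$Z$, and
$\cdots\to T_{n+1}\to T_n$ is a free resolution of~$N$. Its $d$th syzygy is
$T_m/\partial T_{m+1}$. As all~$K_i$ are closed, $s$ induces a map
$\bar s\colon T_m\to T_{m+1}$. By~\eqref{Eq:Split}, $\partial\bar s$ is an idempotent
endomorphism of~$T_m$ with image $\partial T_{m+1}$. So that syzygy is projective.
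\end{cproof}

\begin{claim}\label{Cl:NonZ}
$Z$ is nonzero.
\end{claim}

\begin{cproof}
Pick a block~$C$ containing all the~$F_i$. Denote by $BC$ and $B_iC$ the left spans
of~$C$ in~$D$ over~$B$ and~$B_i$, and by~$r$ and~$r_i$ their respective dimensions.
These are positive integers, because $E\subseteq B\subseteq B_i$.

Let $c_1,\dots,c_{r_i}\in C$ be a left basis of $B_iC$ over~$B_i$. By
Claim~\ref{Cl:Cube}, the set~$F_i$ is contained in~$B_i$, and it is left independent
over $B\subseteq B(K_i)$. Hence the products $uc_l$, for $u\in F_i$ and
$1\leq l\leq r_i$, are left independent over~$B$. They all belong to~$C$, so
\[
 (n+1)r_i\leq r\,.
\]
The left $\gD$-subspace $\gD\otimes_BBC$ of~$Y_B$ has dimension~$r$. Its image
in~$Y_{B_i}$ lies in $\gD\otimes_{B_i}B_iC$, which has dimension~$r_i$. As
$r_1+\dots+r_n<r$, that subspace meets~$Z$ nontrivially.
\end{cproof}

By Claim~\ref{Cl:Cube}(i), $B$ is not a block. Therefore, Claims~\ref{Cl:Emb}
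and~\ref{Cl:NonZ} contradict Proposition~\ref{P:Null}.
\end{proof}

\section{The dimension formula}\label{S:Formula}

\begin{theorem}\label{T:Main}
Let~$D$ be a division algebra, locally finite over a stratiform subalgebra of
length~$d$. Then the following statements hold:
\begin{enumerate}
\item $\Hdim\gD\geq d+\ell(\gen D)$ for every division algebra~$\gD$ containing~$D$;
\item if~$D$ has finite flat dimension over $D\otimes D^\op$, then
\[
 \Hdim D=d+\ell(\gen D)\,,
\]
and otherwise $\Hdim D=\infty$;
\item that flat dimension is finite whenever every block is contained in a block of
finite Hochschild dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). We use the notation of Sections~\ref{S:Small} and~\ref{S:Res}. The
module~$Y_E$ is elementary and it maps onto~$\gD$, thus $\pd_R\gD\geq d$ by
Lemma~\ref{L:Shift}. Together with Proposition~\ref{P:Lower} and~\eqref{Eq:gen}, this
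gives $\pd_R\gD\geq d+\ell(\gen D)$. As $\gD\otimes\gD^\op$ is free over~$R$, we have
$\Hdim\gD\geq\pd_R\gD$.

(ii) and (iii). Take $\gD:=D$, and apply~(i), Corollary~\ref{C:Upper}, and
Lemma~\ref{L:Flat}.
\end{proof}

For a division algebra~$D$, denote by $t(D)$ the supremum, in
$\omega\cup\{\infty\}$, of the transcendence degrees over~$k$ of its finitely
generated subfields.

\begin{corollary}\label{C:PI}
Let~$D$ be a locally PI division algebra. Then $\Hdim D$ is equal either to
$t(D)+\ell(\gen D)$ or to~$\infty$. It is equal to $t(D)+\ell(\gen D)$ if the centres
of all finitely generated division subalgebras of~$D$ are separable over~$k$, in
particular if~$k$ is perfect.
\end{corollary}

\begin{proof}
If $t(D)=\infty$, apply Theorem~\ref{T:Main}(i) to the subfields
$k(x_1,\dots,x_d)$ of~$D$, for all~$d$. Now suppose that $d:=t(D)$ is finite, and pick
a purely transcendental subfield $E=k(x_1,\dots,x_d)$ of~$D$.

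Let $C\supseteq E$ be a finitely generated division subalgebra, with centre~$K$. Pick
a $K$-basis of~$C$ containing~$1$, and let~$K_0$ be the subfield of~$K$ generated by
the structure constants and by the coordinates of finitely many generators of~$C$.
The $K_0$-span of the basis is a finite-dimensional domain over~$K_0$, hence a
division algebra, hence all of~$C$. So $K=K_0$ is finitely generated over~$k$. The
field $KE$ is finitely generated of transcendence degree~$d$, so it is finite
over~$E$. As~$C$ is finite-dimensional over $KE$ on both sides, $C$ is a block. This
proves that~$D$ is locally finite over~$E$, and the first statement follows from
Theorem~\ref{T:Main}(ii).

If~$K$ is separable over~$k$, let $F\subseteq K$ be generated by a separating
transcendence basis. Then~$C$ is a separable $F$-algebra, so it is a direct summand of
the bimodule
\[
 C\otimes_FC\cong(C\otimes C^\op)\otimes_{F\otimes F}F\,.
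\]
The ring $F\otimes F$ is a localization of a polynomial ring over~$F$ in finitely many
variables, and $C\otimes C^\op$ is free over it. Hence $\Hdim C$ is finite, and
Theorem~\ref{T:Main}(iii) applies.
\end{proof}

For commutative~$D$, this shows that Osofsky's upper bound is attained by every
separable extension, separably generated or not. For $t(D)=0$ it says that
\emph{a locally finite division algebra of dimension~$\aleph_n$ over a perfect field
has Hochschild dimension $n+1$}. In particular, such an algebra of
dimension~$2^{\aleph_0}$ has Hochschild dimension two if and only if the Continuum
Hypothesis holds.

The next result makes no finiteness assumption on~$\gD$ other than the homological one.

\begin{corollary}\label{C:Sub}
Let~$\gD$ be a division algebra of finite Hochschild dimension~$h$, and let~$D$ be a
locally PI division subalgebra of~$\gD$, for instance a subfield. Then
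$t(D)\leq h$. If $t(D)=h$, then~$D$ is finitely generated. If $t(D)<h$, then~$D$ is
generated by at most $\aleph_{h-t(D)-1}$ elements.
\end{corollary}

\begin{proof}
Applying Theorem~\ref{T:Main}(i) to purely transcendental subfields, we get
$t(D)\leq h$. By the proof of Corollary~\ref{C:PI}, $D$ is locally finite over a
stratiform subalgebra of length~$t(D)$. A second application of
Theorem~\ref{T:Main}(i) gives $t(D)+\ell(\gen D)\leq h$.
\end{proof}

The following example shows that division algebras cannot be replaced by arbitrary
locally separable algebras in these results.

\begin{example}\label{Ex:FinCof}
For every infinite cardinal~$\kappa$, there is a commutative algebra~$A$ of
dimension~$\kappa$, a directed union of finite powers of~$k$, such that
$\Hdim A\leq2$.
\end{example}

\begin{proof}
Let $(e_\alpha\mid\alpha<\kappa)$ be orthogonal idempotents, put
$I:=\bigoplus_{\alpha<\kappa}ke_\alpha$, and put $A:=k1\oplus I$. Each $ke_\alpha$ is
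projective both as an $A$-module and as an $A$-bimodule, and hence so is~$I$. Thus
$\pd_A(A/I)\leq1$, and the bimodule $A/I\cong(A/I)\otimes(A/I)$ has projective
dimension at most two. The conclusion follows from the exact sequence
$0\to I\to A\to A/I\to0$.
\end{proof}

Some growth condition on~$D$ is needed as well, since free skew fields have Hochschild
dimension one regardless of their number of generators. We do not know whether every
amenable division algebra~$D$ satisfies $\Hdim D\geq\ell(\gen D)$. The obstacle in our
proof is Claim~\ref{Cl:NonZ}, which would require F\o lner sets for the dimension over
the subalgebra~$B$ instead of the dimension over~$k$. Nor do we know whether the flat
dimension in Theorem~\ref{T:Main}(ii) is always finite when~$k$ has characteristic
zero. By Theorem~\ref{T:Main}(iii), this is a question about finitely generated
algebras only.

\end{document}
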